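\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\gin}{\gamma_n^{\mathrm{in}}}
\newcommand{\gout}{\gamma_n^{\mathrm{out}}}
\allowdisplaybreaks[4]

\begin{document}

\title{Ground States of $L^2$-Critical Fermionic Systems with Coulomb Potential: Collapse for an Arbitrary Number of Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ground states of $N$ fermions with an $L^2$-critical attraction of strength $a$ in the Coulomb field of finitely many nuclei, as $a$ increases to the finite-rank Lieb--Thirring constant $a_N^*$. Chen, Guo and Zhang analyzed this limit for $N=2,3$, and for those $N$ with $a^*_{N-1}>a_N^*$. We describe it for every $N$. Along subsequences, the lowest $R>N/2$ orbitals collapse to an optimizer of $a_N^*$, while the other $N-R$ converge, without rescaling, to a ground state of the $(N-R)$-particle problem. The collapse takes place at a nucleus of maximal charge and, among those, at one where the potential of the other nuclei is deepest. For particles with sufficiently many spin states, we prove that $a_N^*$ is not strictly decreasing in $N$ and that the case $R<N$ occurs.
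\end{abstract}

\tableofcontents

\section{Introduction}

Consider $N$ identical fermions in $\R^3$ with $q\geq1$ spin states, which attract each other locally and move in the Coulomb potential
\begin{equation}\label{V}
V(x):=-\sum_{k=1}^K\frac{Z_k}{|x-y_k|},\qquad Z_k>0,\quad \max_kZ_k=1,
\end{equation}
of nuclei placed at distinct points $y_1,\dots,y_K$. The condition $\max_kZ_k=1$ can always be arranged by a dilation. Unless stated otherwise, $L^2$ and $H^1$ are spaces of $\C^q$-valued functions, and integrals are taken over $\R^3$. For an operator $\gamma=\sum_{i=1}^N|u_i\rangle\langle u_i|$ with $u_i\in H^1$, we write $\rho_\gamma:=\sum_i|u_i|^2$ and
\[
T(\gamma):=\sum_{i=1}^N\int|\nabla u_i|^2dx,\qquad
P(\gamma):=\int\rho_\gamma^{5/3}dx,\qquad
U(\gamma):=\int\frac{\rho_\gamma}{|x|}dx .
\]
The ground state energy at attractive strength $a>0$ is
\begin{equation}\label{E}
E_a(N):=\inf\Big\{\cE_a(\gamma):\ \gamma=\sum_{i=1}^N|u_i\rangle\langle u_i|,\ u_i\in H^1,\ (u_i,u_j)=\delta_{ij}\Big\},
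\end{equation}
where
\[
\cE_a(\gamma):=T(\gamma)+\int V\rho_\gamma\,dx-aP(\gamma),
\]
and we set $E_a(0):=0$. The case $q=1$, $Z_1=\dots=Z_K=1$ is the problem of Chen, Guo and Zhang \cite{CGZ}. They use real orbitals, which gives the same infimum by Lemma \ref{lem:lin} below. See \cite{GLN,CG} for the physical background and for subcritical nonlinearities.

The stability threshold of \eqref{E} is the best constant in a dual finite-rank Lieb--Thirring inequality. Let
\[
\cK_N:=\Big\{\gamma=\sum_{i=1}^N|u_i\rangle\langle u_i|:\ u_i\in H^1,\ \|\gamma\|\leq1\Big\},
\]
where the $u_i$ need not be orthonormal, and define
\begin{equation}\label{aN}
a_N^*:=\inf_{0\neq\gamma\in\cK_N}\frac{T(\gamma)}{P(\gamma)},\qquad
\cM_N:=\big\{0\neq\gamma\in\cK_N:\ T(\gamma)=a_N^*P(\gamma)\big\}.
\end{equation}
The dependence on $q$ is not displayed. The sequence $a_N^*$ is nonincreasing. For $q=1$, Frank, Gontier and Lewin \cite{FGL1,FGL2} proved that $\cM_N$ is nonempty, that it consists of projections of rank at most $N$, and that $a^*_{2N}<a_N^*$. They left open whether $a_N^*<a^*_{N-1}$ for every $N$, so an optimizer might have rank less than $N$.

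\begin{defn}\label{def}
(\emph{Ground states}). An orthonormal system $(u_1,\dots,u_N)$ in $H^1$ is a ground state at strength $a$ if
\begin{equation}\label{EL}
\Big[-\Delta+V-\frac53a\Big(\sum_{j=1}^N|u_j|^2\Big)^{2/3}\Big]u_i=\mu_iu_i\quad\text{in }\R^3,\quad i=1,\dots,N,
\end{equation}
and $\mu_1\leq\dots\leq\mu_N<0$ are the lowest $N$ eigenvalues, with multiplicity, of the operator in brackets.
\end{defn}

In their setting, the authors of \cite{CGZ} proved that $E_a(N)$ has minimizers exactly when $a<a_N^*$, and that these are given by ground states. They then showed that, as $a\nearrow a_N^*$, minimizers concentrate at some nucleus on the scale $a_N^*-a$, provided that $a^*_{N-1}>a_N^*$ (which holds for $N=2$) or $N=3$. For $N=3$ they obtained several possible configurations of limiting orbitals. They conjectured an extension to all $N$ \cite[Remark 1.2(2)]{CGZ}, and asked which nucleus is selected \cite[Remark 1.1(3)]{CGZ}.

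Blow-up analysis of this kind goes back to Guo and Seiringer \cite{GS} for one orbital; see \cite{Phan} for singular potentials. Later fermionic results concern $N=2$ in a trap \cite{GL} or with pseudo-relativistic kinetic energy \cite{CDGW}, and ring-shaped traps under the assumption that all optimizers have full rank \cite{GLW}. Li, Wu and Zeng \cite{LWZ} treat a trapped Hartree interaction for general $N$, and a rank bound of the form $R>N/2$ appears in their work. They minimize over projections of rank \emph{at most} $N$, so surplus particles can be discarded. In \eqref{E} all $N$ particles are present, and one has to determine what happens to those that do not collapse.

\subsection{Main results}

We need the two constants
\begin{equation}\label{Lambda}
\Lambda_N:=\sup_{\gamma\in\cM_N}\frac{U(\gamma)^2}{4P(\gamma)},\qquad
\Phi:=\max\{\Phi_k:\ Z_k=1\},\quad\text{where }\ \Phi_k:=\sum_{l\neq k}\frac{Z_l}{|y_l-y_k|}.
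\end{equation}
Our first theorem identifies the limit of every orbital and locates the collapse.

\begin{thm}\label{th1}
Let $N,q\geq1$ be arbitrary, let $a_n\nearrow a_N^*$, and put $\eps_n:=a_N^*-a_n$. Let $\gamma_n=\sum_{i=1}^N|u_i^n\rangle\langle u_i^n|$ be a minimizer of $E_{a_n}(N)$, written in terms of a ground state with eigenvalues $\mu_1^n\leq\dots\leq\mu_N^n$. Then there are a subsequence, an integer $R$ with $N/2<R\leq N$, and an index $k_*$ such that the following hold for
\begin{equation}\label{w}
w_i^n(x):=\eps_n^{3/2}u_i^n(\eps_nx+y_{k_*}).
\end{equation}
\begin{enumerate}
\item For $i\leq R$, we have $w_i^n\to w_i$ strongly in $H^1\cap L^\infty$ and $\eps_n^2\mu_i^n\to\hat\mu_i<0$. The $w_i$ are orthonormal, and $\gamma:=\sum_{i=1}^R|w_i\rangle\langle w_i|$ satisfies
\begin{equation}\label{select}
\gamma\in\cM_N,\qquad P(\gamma)=\tfrac12U(\gamma)=\Lambda_N .
\end{equation}
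For $i>R$, we have $w_i^n\to0$ in $L^\infty$.

\item For $i>R$, the unscaled orbitals converge:
\[
u_i^n\to v_i\ \text{ strongly in }H^1,\qquad \mu_i^n\to\nu_i<0 .
\]
Here $\sum_{i>R}|v_i\rangle\langle v_i|$ is a minimizer of $E_{a_N^*}(N-R)$, and $(v_{R+1},\dots,v_N)$ is a ground state at strength $a_N^*$ with eigenvalues $\nu_{R+1},\dots,\nu_N$.

\item The concentration point satisfies $Z_{k_*}=1$ and $\Phi_{k_*}=\Phi$.
\end{enumerate}
\end{thm}

\begin{rem}
(1). Part 1 proves the conjecture in \cite[Remark 1.2(2)]{CGZ} in a stronger form, since the nonzero limits are orthonormal and number more than $N/2$. In particular, Case 1 of \cite[Theorem 1.3(2)]{CGZ}, in which two nonzero limits are proportional, never occurs.

(2). Part 3 answers the question in \cite[Remark 1.1(3)]{CGZ}, and is new already for $N=2$. For three equally spaced unit charges on a line, for example, the collapse takes place at the middle one.

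(3). Parts 1 and 2 give $\rho_{\gamma_n}\rightharpoonup R\,\delta_{y_{k_*}}+\sum_{i>R}|v_i|^2$ in the sense of measures. Since $a_R^*=a_N^*$, we have $R=N$ whenever $a^*_{N-1}>a_N^*$.
\end{rem}

The positions of the nuclei do not affect the leading term of the energy. The next theorem determines their effect up to $o(1)$. For $\eps:=a_N^*-a>0$ and $1\leq m\leq N$, define the one-center energy
\begin{equation}\label{e}
\begin{split}
e_a(m):=\inf\Big\{&T(\gamma)-aP(\gamma)-U(\gamma):\ \gamma=\sum_{i=1}^m|u_i\rangle\langle u_i|,\\
& u_i\in H^1_0\big(B_{\sqrt\eps}(0)\big),\ (u_i,u_j)=\delta_{ij}\Big\},
\end{split}
\end{equation}
which does not depend on $V$.

\begin{thm}\label{th2}
For all $N,q\geq1$, we have $\lim_{a\nearrow a_N^*}(a_N^*-a)E_a(N)=-\Lambda_N$, and
\begin{equation}\label{expansion}
E_a(N)=\min_{N/2<m\leq N}\Big\{e_a(m)-m\Phi+E_{a_N^*}(N-m)\Big\}+o(1)\quad\text{as }a\nearrow a_N^*.
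\end{equation}
Along the subsequence of Theorem \ref{th1}, the choice $m=R$ attains this minimum up to $o(1)$. If $N=1$ or $a^*_{N-1}>a_N^*$, then
\begin{equation}\label{full}
E_a(N)=E_a^0(N)-N\Phi+o(1),
\end{equation}
where $E_a^0(N)$ is the energy \eqref{E} for the potential $-|x|^{-1}$.
\end{thm}

One might hope that $R=N$ always, so that the conclusion of \cite[Theorem 1.2]{CGZ} extends unchanged to all $N$. Our last theorem shows that this is false once spin is allowed. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{7/3}$ in $\R^3$, and set $Q_\lambda(x):=\lambda^{3/2}Q(\lambda x)/\|Q\|_2$.

\begin{thm}\label{th3}
There is an absolute constant $\theta_0\in(0,1)$ such that, whenever $q\leq N\leq(1+\theta_0)q$,
\[
a_N^*=a_q^*=\tfrac35q^{-2/3}\|Q\|_2^{4/3},
\]
and every element of $\cM_N$ has rank $q$. In this range, Theorem \ref{th1} holds with $R=q$ and
\begin{equation}\label{explicit}
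\gamma=|Q_\lambda\rangle\langle Q_\lambda|\otimes 1_{\C^q},\qquad
\lambda=\frac{1}{5q^{2/3}\|Q\|_2^{2/3}}\int\frac{Q^2}{|x|}dx .
\end{equation}
In particular, if $q\geq1/\theta_0$ and $N=q+1$, then exactly one particle does not collapse.
\end{thm}

\begin{rem}
The constant $\theta_0$ comes from a compactness argument and is not explicit. We do not decide whether $R<N$ occurs for $q=1$; the strict monotonicity question of \cite{FGL1} remains open in that case. Theorems \ref{th1} and \ref{th2} hold whatever its answer is, and they assume neither uniqueness nor nondegeneracy of the optimizers.
\end{rem}

The proof of Theorems \ref{th1} and \ref{th2} has three steps.

In the first step we extract the collapsing part. A nonzero weak limit of the rescaled minimizers is an optimizer, and so has rank $R>N/2$. The remaining $N-R$ orbitals are too few to carry a second optimizer, which gives compactness. Testing the equation of each orbital then shows that its limit has norm one or zero.

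The second step concerns the remaining orbitals. They feel a well of depth $\eps_n^{-2}$ and width $\eps_n$ created by the collapsing ones. Such a well could survive as a point interaction if the limiting operator had a zero-energy resonance. The main new ingredient is Lemma \ref{lem:zero}, which shows that an optimizer of rank $R<N$ has no such resonance. As a result, the two groups of orbitals decouple up to $o(1)$ in energy.

In the third step we compare with trial states whose collapsing part sits at another nucleus. The divergent one-center energy cancels in this comparison, so we never need to expand it.

Section 2 collects the properties of minimizers and optimizers and proves the absence of resonances. Theorems \ref{th1} and \ref{th2} are proved in Section 3, and Theorem \ref{th3} in Section 4.

\section{Minimizers of $E_a(N)$ and Optimizers of $a_N^*$}

The goal of this section is Lemma \ref{lem:zero}. For $q=1$, Lemmas \ref{lem:lin}--\ref{lem:opt} are essentially contained in \cite{GLN,FGL1,FGL2,CGZ}. We include proofs because we need all $q$.

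We use the Coulomb uncertainty principle and Hardy's inequality,
\begin{equation}\label{hardy}
\int\frac{|u|^2}{|x-y|}dx\leq\|u\|_2\|\nabla u\|_2,\qquad
\Big\|\frac{u}{|x-y|}\Big\|_2\leq2\|\nabla u\|_2,\qquad y\in\R^3 .
\end{equation}
We also use the Hoffmann-Ostenhof inequality \cite{HO} and the sharp scalar Gagliardo--Nirenberg inequality \cite{W},
\begin{equation}\label{GN}
T(\gamma)\geq\int|\nabla\sqrt{\rho_\gamma}|^2dx,\qquad
\|f\|_2^{4/3}\|\nabla f\|_2^2\geq b\int|f|^{10/3}dx,\quad b:=\tfrac35\|Q\|_2^{4/3}.
\end{equation}
These give $a_N^*\geq bN^{-2/3}>0$. By homogeneity,
\begin{equation}\label{hom}
\|\gamma\|^{2/3}T(\gamma)\geq a_N^*P(\gamma)\quad\text{for all }\gamma\geq0\text{ of rank at most }N.
\end{equation}
We write $D:=T-a_N^*P$. Thus $D\geq0$ on $\cK_N$, with equality exactly on $\cM_N\cup\{0\}$. By \eqref{hardy},
\begin{equation}\label{coercive}
\cE_a(\gamma)\geq\Big(1-\frac a{a_N^*}\Big)T(\gamma)-K\sqrt{N\,T(\gamma)},\qquad\gamma\in\cK_N .
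\end{equation}
Throughout, $\chi\in C_0^\infty(B_1(0),[0,1])$ is a fixed function equal to $1$ on $B_{1/2}(0)$.

\begin{lem}\label{lem:split}
Let $\gamma_n=\sum_{i=1}^N|u_i^n\rangle\langle u_i^n|\in\cK_N$ with $u_i^n\rightharpoonup u_i$ in $H^1$. Put $r_i^n:=u_i^n-u_i$, $\gamma:=\sum_i|u_i\rangle\langle u_i|$ and $\sigma_n:=\sum_i|r_i^n\rangle\langle r_i^n|$.
\begin{enumerate}
\item We have $\gamma\in\cK_N$, $\liminf_nD(\sigma_n)\geq0$, and
\[
T(\gamma_n)=T(\gamma)+T(\sigma_n)+o(1),\qquad P(\gamma_n)=P(\gamma)+P(\sigma_n)+o(1).
\]
\item Suppose that $D(\sigma_n)\to0$ and that $\gamma$ is a projection of rank $R$, where $R=N$ or $a^*_{N-R}>a_N^*$. Then $T(\sigma_n)\to0$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.}
1. The operator $\sum_i|u_i\rangle\langle u_i|$ has the same nonzero eigenvalues as the Gram matrix $G(u)$ of $u=(u_1,\dots,u_N)$. Weak convergence gives $G(u^n)=G(u)+G(r^n)+o(1)$. Hence $\|\gamma\|\leq1$ and $\limsup_n\|\sigma_n\|\leq1$, and \eqref{hom} yields $\liminf_nD(\sigma_n)\geq0$. The splitting of $T$ follows from weak convergence. That of $P$ is the Br\'ezis--Lieb lemma \cite{BL} in $L^{10/3}(\R^3,\C^{qN})$.

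2. Multiplying $u^n$ and $u$ by a fixed unitary $N\times N$ matrix does not change $\gamma_n$, $\gamma$ or $\sigma_n$. We may therefore assume that $\|u_i\|_2=1$ for $i\leq R$. Since $\|u_i^n\|_2\leq1$, for these $i$ we have $r_i^n\to0$ in $L^2$, and hence in $L^{10/3}$. Thus $P(\sigma_n)=P(\sigma_n')+o(1)$, where $\sigma_n':=\sum_{i>R}|r_i^n\rangle\langle r_i^n|\leq\sigma_n$.

If $R=N$, this says that $P(\sigma_n)\to0$. If $R<N$, applying \eqref{hom} to $\sigma'_n$ with $N-R$ in place of $N$ gives
\[
D(\sigma_n)\geq(a^*_{N-R}-a_N^*)P(\sigma_n)+o(1),
\]
so again $P(\sigma_n)\to0$. In both cases $T(\sigma_n)=D(\sigma_n)+a_N^*P(\sigma_n)\to0$.\qed

\medskip
For $s,t\geq0$, set
\[
\Theta(s,t):=s^{5/3}-t^{5/3}-\tfrac53t^{2/3}(s-t).
\]
By strict convexity, $\Theta(s,t)\geq0$, with equality only if $s=t$.

\begin{lem}\label{lem:lin}
Let $V_0\in\{0,V\}$ and $a>0$. Suppose that $\gamma$ minimizes $T(\sigma)+\int V_0\rho_\sigma dx-aP(\sigma)$ over $\sigma\in\cK_N$. Let $H:=-\Delta+V_0-\frac53a\rho_\gamma^{2/3}$, and let $n_-\leq\infty$ be its number of negative eigenvalues on $L^2$. Then
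\begin{equation}\label{second}
\Tr H(\gamma'-\gamma)\geq a\int\Theta(\rho_{\gamma'},\rho_\gamma)dx\qquad\text{for all }\gamma'\in\cK_N .
\end{equation}
Moreover, $\gamma$ is the projection onto the span of orthonormal eigenfunctions for the lowest $R:=\min\{N,n_-\}$ eigenvalues of $H$. Every such projection is a minimizer with density $\rho_\gamma$.
\end{lem}

\noindent\textbf{Proof.}
The left side of \eqref{second} minus its right side is the value of the functional at $\gamma'$ minus its value at $\gamma$. This proves \eqref{second}.

The essential spectrum of $H$ is $[0,\infty)$. Let $\gamma'$ be any projection of the stated kind. Let $\mu$ be the $N$th eigenvalue of $H$ if $n_-\geq N$, and $\mu:=0$ otherwise. Then
\[
\Tr H\gamma\geq\Tr(H-\mu)\gamma+\mu N\geq-\Tr(H-\mu)_-+\mu N=\Tr H\gamma'.
\]
By \eqref{second}, equality holds throughout and $\rho_{\gamma'}=\rho_\gamma$. Thus $\gamma'$ is a minimizer, $\Tr\gamma=R$, and $\mathbf 1(H<\mu)\leq\gamma\leq\mathbf 1(H\leq\mu)$.

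If $R=N$, an element of $\cK_N$ of trace $N$ is a projection, and the last inequalities identify its range. If $R<N$, then $\gamma$ and $\mathbf 1(H<0)\leq\gamma$ have the same trace, so they coincide.\qed

\begin{lem}\label{lem:exist}
Let $0<a<a_N^*$. Then $E_a(N)=\min_{\cK_N}\cE_a$, and every minimizer is given by a ground state. If $\sum_i|u_i^n\rangle\langle u_i^n|\in\cK_N$ is a minimizing sequence, then a subsequence of $(u_1^n,\dots,u_N^n)$ converges in $H^1$ to an orthonormal system that defines a minimizer.
\end{lem}

\noindent\textbf{Proof.}
By \eqref{coercive} we may assume that $u_i^n\rightharpoonup u_i$ in $H^1$. The Coulomb term is weakly continuous on $H^1$. In the notation of Lemma \ref{lem:split}, we obtain
\[
\cE_a(\gamma_n)=\cE_a(\gamma)+\Big(1-\frac a{a_N^*}\Big)T(\sigma_n)+\frac a{a_N^*}D(\sigma_n)+o(1).
\]
Therefore $\gamma$ minimizes $\cE_a$ over $\cK_N$, and $T(\sigma_n)\to0$.

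For any minimizer, the operator $H$ of Lemma \ref{lem:lin} lies below $-\Delta-Z_1|x-y_1|^{-1}$, so $n_-=\infty$. Every minimizer is thus a projection of rank $N$ given by a ground state. In particular $G(u)$ is the identity matrix, and $\|u_i^n\|_2\leq1$ gives $u_i^n\to u_i$ in $L^2$.\qed

\begin{lem}\label{lem:opt}
\begin{enumerate}
\item The set $\cM_N$ is nonempty. Each $\gamma\in\cM_N$ has the form $\sum_{i=1}^R|w_i\rangle\langle w_i|$, where the $w_i$ are orthonormal eigenfunctions of
\[
H_\gamma:=-\Delta-W_\gamma,\qquad W_\gamma:=\tfrac53a_N^*\rho_\gamma^{2/3},
\]
for its lowest eigenvalues $\hat\mu_1\leq\dots\leq\hat\mu_R<0$. The $w_i$ are of class $C^2$, and there are constants $c_j>0$ such that
\begin{equation}\label{twosided}
c_1e^{-c_2|x|}\leq\rho_\gamma(x)\leq c_3e^{-c_4|x|}\quad\text{in }\R^3 .
\end{equation}
\item We have $a^*_{2N}<a_N^*$ for all $N$. Consequently,
\begin{equation}\label{half}
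a_m^*>a_N^*\quad\text{for }1\leq m\leq N/2,
\end{equation}
and every element of $\cM_N$ has rank $R>N/2$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.}
1. Take a minimizing sequence $\gamma_n\in\cK_N$ for \eqref{aN}, dilated so that $T(\gamma_n)=1$. Then $P(\gamma_n)\to1/a_N^*$. A bounded sequence in $H^1$ that does not tend to zero in $L^{10/3}$ has, after translations, a nonzero weak limit point \cite[Lemma I.1]{Lions}. So we may assume that the limit $\gamma$ in Lemma \ref{lem:split} is nonzero. Since $D(\gamma)+D(\sigma_n)\to0$, we get $D(\gamma)=0$, that is, $\gamma\in\cM_N$.

Any $\gamma\in\cM_N$ minimizes $D$ over $\cK_N$, so its form follows from Lemma \ref{lem:lin}. Since $W_\gamma w_i\in L^2$, we have $w_i\in H^2$. Hence $w_i$ and $W_\gamma$ are H\"older continuous and vanish at infinity, and $w_i\in C^2$. As $\hat\mu_i<0$, Kato's inequality and the comparison principle give the upper bound in \eqref{twosided}. The function $|w_1|$ is the positive ground state of the scalar operator $-\Delta-W_\gamma$, and so is a supersolution for $-\Delta+|\hat\mu_1|$. Comparison with $|x|^{-1}e^{-\sqrt{|\hat\mu_1|}|x|}$ gives the lower bound.

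2. We use the idea of \cite{GLN,FGL1} that two distant copies of an optimizer attract each other. Fix $\gamma\in\cM_N$ and write $\rho:=\rho_\gamma$. By \eqref{twosided},
\[
\kappa:=\sup\big\{s:\ e^{s|x|}\sqrt\rho\in L^\infty\big\}\in(0,\infty).
\]
Choose $0<s_0<s_1<\kappa<s_2$ so close to $\kappa$ that
\[
\tau:=\tfrac{10}3s_2+3(s_2-s_1)<4s_0 .
\]
Interior gradient estimates give $|w_i|+|\nabla w_i|\leq Ce^{-s_1|x|}$. By the definition of $\kappa$, there are points $z$ with $r:=|z|$ arbitrarily large and $\sqrt{\rho(z)}\geq e^{-s_2r}$. By the gradient bound, $\sqrt\rho\geq\frac12e^{-s_2r}$ on a ball of center $z$ and radius $ce^{-(s_2-s_1)r}$.

Put $w_i'(x):=w_i(2z-x)$ and $\bar\rho(x):=\rho(x)+\rho(2z-x)$. The ball above is invariant under $x\mapsto2z-x$. The function $(s+t)^{5/3}-s^{5/3}-t^{5/3}$ is nonnegative and nondecreasing in each variable. Hence
\begin{equation}\label{gain}
\int\bar\rho^{5/3}dx\geq2P(\gamma)+ce^{-\tau r}.
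\end{equation}
On the other hand,
\[
\int\big(|w_i|+|\nabla w_i|\big)\big(|w_j'|+|\nabla w_j'|\big)dx\leq C\eta,\qquad\eta:=e^{-2s_0r}.
\]
The Gram matrix of $(w_1,\dots,w_R,w_1',\dots,w_R')$ is therefore $1+G_1$, where $G_1=O(\eta)$ is block off-diagonal. The matrix of $\bar H:=-\Delta-\frac53a_N^*\bar\rho^{2/3}$ in this family is $A_0+A_1$, where $A_0=O(1)$ is block diagonal and $A_1=O(\eta)$ is block off-diagonal. Let $\bar\gamma\in\cK_{2N}$ be the projection onto the span of the family. Since $\Tr A_1=\Tr G_1A_0=0$,
\begin{align*}
\Tr\bar H\bar\gamma&=\Tr\big[(1+G_1)^{-1}(A_0+A_1)\big]=\Tr A_0+O(\eta^2)\\
&=2T(\gamma)-\frac53a_N^*\int\bar\rho^{5/3}dx+O(\eta^2).
\end{align*}
Using $\Theta(\rho_{\bar\gamma},\bar\rho)\geq0$, then $T(\gamma)=a_N^*P(\gamma)$ and \eqref{gain}, we find
\[
T(\bar\gamma)-a_N^*P(\bar\gamma)\leq\Tr\bar H\bar\gamma+\frac23a_N^*\int\bar\rho^{5/3}dx\leq-ce^{-\tau r}+Ce^{-4s_0r}.
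\]
This is negative for large $r$, so $a^*_{2N}<a_N^*$.

For $1\leq m\leq N/2$ it follows that $a_m^*>a^*_{2m}\geq a_N^*$. Finally, an optimizer of rank $R$ gives $a_R^*=a_N^*$, whence $R>N/2$.\qed

\medskip
We now show that an optimizer which does not use its full rank has neither an eigenvalue nor a resonance at zero energy. Let $\dot H^1:=\{\phi\in L^6:\nabla\phi\in L^2\}$, and write
\[
h_\gamma[\phi]:=\int\big(|\nabla\phi|^2-W_\gamma|\phi|^2\big)dx .
\]

\begin{lem}\label{lem:zero}
Suppose that $\gamma\in\cM_N$ has rank $R<N$. If $\phi\in\dot H^1$ solves $-\Delta\phi=W_\gamma\phi$ in the sense of distributions, then $\phi=0$.
\end{lem}

\noindent\textbf{Proof.}
Write $\rho:=\rho_\gamma$. Let $\psi\in H^1$ be orthogonal to $w_1,\dots,w_R$, and let $t>0$ satisfy $t\|\psi\|_2^2\leq1$. Since $R<N$, the operator $\gamma+t|\psi\rangle\langle\psi|$ belongs to $\cK_N$. Thus \eqref{second} gives
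\begin{equation}\label{add}
a_N^*\int\Theta\big(\rho+t|\psi|^2,\rho\big)dx\leq t\,h_\gamma[\psi].
\end{equation}

\emph{Step 1. We prove that $\phi\in L^2$.} We have $\phi=(4\pi|x|)^{-1}*(W_\gamma\phi)$, where $\phi\in L^6$ and $W_\gamma$ decays exponentially. H\"older's inequality gives $|\phi(x)|\leq C(1+|x|)^{-1}$. Testing the equation with $w_i$ and using $\hat\mu_i\neq0$, we obtain $\int\overline{w_i}\cdot\phi\,dx=0$.

For large $L$, set $\chi_L:=\chi(\cdot/L)$ and $\psi_L:=(1-\gamma)(\chi_L\phi)$. The numbers $(\chi_L\phi,w_i)$ are exponentially small in $L$. Hence $\psi_L\to\phi$ pointwise. Moreover $\|\psi_L\|_2^2\leq C_0L$, and the equation for $\phi$ yields
\[
h_\gamma[\psi_L]=\int|\nabla\chi_L|^2|\phi|^2dx-\sum_{i=1}^R\hat\mu_i\big|(\chi_L\phi,w_i)\big|^2\leq\frac CL .
\]
Apply \eqref{add} with $\psi=\psi_L$ and $t=1/(C_0L)$. The right side is at most $Ct^2$. Since $\rho>0$, Taylor's formula gives
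\[
t^{-2}\Theta\big(\rho+t|\psi_L|^2,\rho\big)\to\tfrac59\rho^{-1/3}|\phi|^4\quad\text{pointwise as }L\to\infty .
\]
By Fatou's lemma, $\int\rho^{-1/3}|\phi|^4dx<\infty$. Together with \eqref{twosided}, this implies
\[
\int|\phi|^2dx\leq\Big(\int\rho^{-1/3}|\phi|^4dx\Big)^{1/2}\Big(\int\rho^{1/3}dx\Big)^{1/2}<\infty .
\]

\emph{Step 2.} We may now take $\psi=\phi$ and a small $t>0$ in \eqref{add}. Since $h_\gamma[\phi]=0$, it follows that $\Theta(\rho+t|\phi|^2,\rho)=0$ almost everywhere. Hence $\phi=0$.\qed

\section{Arbitrary $N$: Limiting Behavior of Minimizers as $a\nearrow a_N^*$}

This section proves Theorems \ref{th1} and \ref{th2}. By \eqref{hardy}, we have $U^2\leq NT=Na_N^*P$ on $\cM_N$, so $0<\Lambda_N<\infty$. The set $\cM_N$ is invariant under dilations, under which $P$ scales quadratically and $U$ linearly. Therefore
\begin{equation}\label{Lambda2}
-\Lambda_N=\inf_{\gamma\in\cM_N}\big(P(\gamma)-U(\gamma)\big).
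\end{equation}
We first fix the length scale.

\begin{lem}\label{lem:apriori}
Let $\gamma_a$ be a minimizer of $E_a(N)$, where $\eps=a_N^*-a>0$. Then
\[
\int V\rho_{\gamma_a}dx\leq E_a(N)\leq-\frac{\Lambda_N}\eps,\qquad T(\gamma_a)\leq\frac{NK^2(a_N^*)^2}{\eps^2}.
\]
\end{lem}

\noindent\textbf{Proof.}
The first inequality follows from $T\geq aP$ on $\cK_N$. For the second, take $\gamma=\sum_i|w_i\rangle\langle w_i|\in\cM_N$ and an index $k$ with $Z_k=1$. The functions $\eps^{-3/2}w_i((x-y_k)/\eps)$ define an element of $\cK_N$. Dropping the attraction of the other nuclei and using Lemma \ref{lem:exist}, we get
\[
E_a(N)\leq\eps^{-2}\big(T(\gamma)-aP(\gamma)\big)-\eps^{-1}U(\gamma)=\eps^{-1}\big(P(\gamma)-U(\gamma)\big).
\]
Now apply \eqref{Lambda2}. The bound on $T(\gamma_a)$ follows from \eqref{coercive} and $E_a(N)<0$.\qed

\medskip
From now on, $a_n$, $\eps_n$, $\gamma_n$, $u_i^n$ and $\mu_i^n$ are as in Theorem \ref{th1}.

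\begin{lem}\label{lem:core}
There are a subsequence, an integer $R\in(N/2,N]$ and an index $k_*$ with $Z_{k_*}=1$ such that part 1 of Theorem \ref{th1} holds. Along this subsequence, $\eps_nE_{a_n}(N)\to-\Lambda_N$, and $\eps_n^2\mu_i^n\to0$ for $i>R$.
\end{lem}

\noindent\textbf{Proof.}
\emph{Step 1. Convergence of the gradients.} By Lemma \ref{lem:apriori}, along a subsequence there is a fixed $k_*$ such that
\[
\eps_n\int|x-y_{k_*}|^{-1}\rho_{\gamma_n}dx\geq\Lambda_N/K .
\]
Define $w_i^n$ by \eqref{w}, and let $\tilde\gamma_n:=\sum_{i=1}^N|w_i^n\rangle\langle w_i^n|$. The same lemma shows that the $w_i^n$ are bounded in $H^1$, so we may assume $w_i^n\rightharpoonup w_i$ for $i=1,\dots,N$. The operator $\gamma:=\sum_{i=1}^N|w_i\rangle\langle w_i|$ is nonzero, because $U(\gamma)=\lim_nU(\tilde\gamma_n)\geq\Lambda_N/K$.

With $z_k^n:=(y_k-y_{k_*})/\eps_n$, a change of variables gives
\begin{equation}\label{scaled}
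\eps_nE_{a_n}(N)=\frac{D(\tilde\gamma_n)}{\eps_n}+P(\tilde\gamma_n)-\sum_{k=1}^KZ_k\int\frac{\rho_{\tilde\gamma_n}}{|x-z_k^n|}dx .
\end{equation}
The left side is negative and the last sum is bounded, so $D(\tilde\gamma_n)\to0$. Let $\sigma_n$ be the remainder in Lemma \ref{lem:split} for the sequence $\tilde\gamma_n$. Part 1 of that lemma gives $D(\gamma)=0$ and $D(\sigma_n)\to0$. By Lemma \ref{lem:opt}, $\gamma\in\cM_N$ is a projection of rank $R>N/2$. In view of \eqref{half}, part 2 of Lemma \ref{lem:split} yields $T(\sigma_n)\to0$. Thus, for all $i\leq N$,
\begin{equation}\label{grad}
\nabla w_i^n\to\nabla w_i\ \text{ in }L^2,\qquad w_i^n\to w_i\ \text{ in }L^p\ \text{ for }2<p\leq6 .
\end{equation}

\emph{Step 2. The leading term of the energy.} For $k\neq k_*$ we have $|z_k^n|\to\infty$. Since $\rho_{\tilde\gamma_n}\leq2\rho_\gamma+2\rho_{\sigma_n}$, it follows from \eqref{hardy} and \eqref{twosided} that the corresponding integrals in \eqref{scaled} tend to zero. Therefore
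\[
-\Lambda_N\geq\liminf_{n\to\infty}\eps_nE_{a_n}(N)\geq P(\gamma)-Z_{k_*}U(\gamma)\geq-Z_{k_*}^2\frac{U(\gamma)^2}{4P(\gamma)}\geq-Z_{k_*}^2\Lambda_N .
\]
As $Z_{k_*}\leq1$, we conclude that $Z_{k_*}=1$ and that all these inequalities are equalities. This gives \eqref{select} and, with Lemma \ref{lem:apriori}, the limit of $\eps_nE_{a_n}(N)$.

\emph{Step 3. The individual orbitals.} Set
\[
V_n(x):=-\eps_n\sum_{k=1}^K\frac{Z_k}{|x-z_k^n|},\qquad W_n:=\tfrac53a_n\rho_{\tilde\gamma_n}^{2/3}.
\]
By \eqref{EL} and \eqref{hardy},
\begin{equation}\label{weq}
(-\Delta+V_n-W_n)w_i^n=\eps_n^2\mu_i^nw_i^n,\qquad\|V_nf\|_2\leq2K\eps_n\|\nabla f\|_2\ \text{ for }f\in H^1 .
\end{equation}
Testing with $w_i^n$, which has norm one, and using \eqref{grad}, we obtain
\[
\eps_n^2\mu_i^n\to\hat\mu_i:=h_\gamma[w_i],\qquad\hat\mu_1\leq\dots\leq\hat\mu_N\leq0 .
\]
Passing to the limit in \eqref{weq} gives $H_\gamma w_i=\hat\mu_iw_i$. Hence
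\[
\hat\mu_i=h_\gamma[w_i]=\hat\mu_i\|w_i\|_2^2 .
\]
If $\hat\mu_i<0$, then $\|w_i\|_2=1$, and so $w_i^n\to w_i$ in $H^1$. If $\hat\mu_i=0$, then $w_i=0$, because $w_i$ lies in the range of $\gamma$, where $h_\gamma$ is negative definite. The nonzero $w_i$ are thus orthonormal, and they come first in the ordering. Their number is the rank $R$ of $\gamma$.

Finally, $|W_nw_i^n|\leq C\rho_{\tilde\gamma_n}^{7/6}$ is bounded in $L^2$ by Sobolev's inequality. By \eqref{weq}, so is $\Delta w_i^n$. The inequality $\|f\|_\infty^2\leq C\|\nabla f\|_2\|\Delta f\|_2$ on $H^2(\R^3)$ and \eqref{grad} now give $w_i^n\to w_i$ in $L^\infty$ for all $i\leq N$.\qed

\medskip
We keep this subsequence and split $\gamma_n=\gin+\gout$, where
\[
\gin:=\sum_{i\leq R}|u_i^n\rangle\langle u_i^n|,\qquad\gout:=\sum_{i>R}|u_i^n\rangle\langle u_i^n|.
\]
Note that if $Z_k=1$, then as $\eps\to0$,
\begin{equation}\label{Vlocal}
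V(x)=-|x-y_k|^{-1}-\Phi_k+O(\sqrt\eps)\quad\text{uniformly in }B_{\sqrt\eps}(y_k).
\end{equation}

\begin{lem}\label{lem:in}
We have $\cE_{a_n}(\gin)\geq e_{a_n}(R)-R\Phi_{k_*}+o(1)$ as $n\to\infty$.
\end{lem}

\noindent\textbf{Proof.}
We first obtain uniform decay by Agmon's method \cite{Agmon}. Fix $\kappa>0$ with $4\kappa^2<|\hat\mu_R|$. Since $W_n\to W_\gamma$ uniformly, there is $r_0$ such that $W_n\leq\kappa^2$ for $|x|\geq r_0$ and large $n$. For $i\leq R$ and $L>1$, put $\varphi:=\min\{e^{\kappa|x|},L\}$ and $g:=\varphi w_i^n$. Testing \eqref{weq} with $\varphi^2w_i^n$ gives
\[
\int\Big(|\nabla g|^2+\big(V_n-W_n-\eps_n^2\mu_i^n\big)|g|^2\Big)dx=\int|\nabla\varphi|^2|w_i^n|^2dx\leq\kappa^2\|g\|_2^2 .
\]
For large $n$, it follows that
\[
\|\nabla g\|_2^2+2\kappa^2\|g\|_2^2-K\eps_n\|g\|_2\|\nabla g\|_2\leq\|W_n\|_\infty e^{2\kappa r_0}\leq C.
\]
Letting $L\to\infty$, we obtain
\begin{equation}\label{decay}
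\int e^{2\kappa|x|}\big(|w_i^n|^2+|\nabla w_i^n|^2\big)dx\leq C,\qquad i\leq R .
\end{equation}

Let $\chi_n(x):=\chi\big((x-y_{k_*})/\sqrt{\eps_n}\big)$. By \eqref{decay}, $\|(1-\chi_n)u_i^n\|_{H^1}\leq Ce^{-c/\sqrt{\eps_n}}$ for $i\leq R$, while $\|u_i^n\|_{H^1}\leq C/\eps_n$. The Gram--Schmidt procedure applied to $\chi_nu_1^n,\dots,\chi_nu_R^n$ therefore produces orthonormal functions $\bar u_i^n\in H^1_0(B_{\sqrt{\eps_n}}(y_{k_*}))$ such that $\|\bar u_i^n-u_i^n\|_{H^1}$ tends to zero faster than any power of $\eps_n$.

As a function of the orbitals, $\cE_{a_n}$ is Lipschitz on balls of $H^1$, with a constant that grows polynomially in the radius. Replacing $u_i^n$ by $\bar u_i^n$ thus changes $\cE_{a_n}(\gin)$ by $o(1)$. The lemma now follows from \eqref{Vlocal} and the definition \eqref{e}.\qed

\medskip
The next lemma is where the absence of resonances is used.

\begin{lem}\label{lem:out}
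As $n\to\infty$, we have $I_n:=\int\rho_{\gin}^{2/3}\rho_{\gout}\,dx\to0$ and
\begin{equation}\label{decouple}
E_{a_n}(N)\geq\cE_{a_n}(\gin)+\cE_{a_N^*}(\gout)+o(1).
\end{equation}
\end{lem}

\noindent\textbf{Proof.}
There is nothing to prove if $R=N$. Let $R<N$, and put $t_n:=T(\gout)>0$.

\emph{Step 1. We prove that $I_n=o(t_n)$.} For $i>R$, define $\phi_i^n:=w_i^n/(\eps_n\sqrt{t_n})$. Then $\sum_{i>R}\|\nabla\phi_i^n\|_2^2=1$, and $\phi_i^n$ solves the same linear equation \eqref{weq} as $w_i^n$. In that equation, $\|V_n\phi_i^n\|_2\leq2K\eps_n$, $W_n\to W_\gamma$ uniformly, and $\eps_n^2\mu_i^n\to0$. Testing with functions in $C_0^\infty$, we see that every weak limit point $\phi$ of $\phi_i^n$ in $\dot H^1$ solves $-\Delta\phi=W_\gamma\phi$.

By Lemma \ref{lem:zero}, $\phi_i^n\rightharpoonup0$ in $\dot H^1$. Sobolev's inequality and Rellich's theorem then give $|\phi_i^n|^2\rightharpoonup0$ in $L^3$. On the other hand, Lemma \ref{lem:core} shows that $(\sum_{j\leq R}|w_j^n|^2)^{2/3}$ converges strongly in $L^{3/2}$. Hence
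\[
\frac{I_n}{t_n}=\sum_{i>R}\int\Big(\sum_{j\leq R}|w_j^n|^2\Big)^{2/3}|\phi_i^n|^2dx\to0 .
\]

\emph{Step 2. We prove that $t_n$ is bounded.} Integrating $(s+t)^{2/3}\leq s^{2/3}+t^{2/3}$ in $t$ gives $(s+t)^{5/3}\leq s^{5/3}+t^{5/3}+\frac53s^{2/3}t$. Since $a_n<a_N^*$, this yields
\begin{equation}\label{lower}
E_{a_n}(N)\geq\cE_{a_n}(\gin)+\cE_{a_N^*}(\gout)-\tfrac53a_N^*I_n .
\end{equation}
As $\gin\in\cK_N$, Lemma \ref{lem:exist} gives $\cE_{a_n}(\gin)\geq E_{a_n}(N)$. Using \eqref{coercive} with $N-R$ in place of $N$, we deduce that
\[
\Big(1-\frac{a_N^*}{a^*_{N-R}}\Big)t_n-K\sqrt{Nt_n}\leq\cE_{a_N^*}(\gout)\leq\tfrac53a_N^*I_n=o(t_n).
\]
The first coefficient is positive by \eqref{half}. Thus $t_n$ is bounded, $I_n\to0$, and \eqref{lower} gives \eqref{decouple}.\qed

\subsection{Proofs of Theorems \ref{th1} and \ref{th2}}

It remains to match these lower bounds with an upper bound. For integers $m\in(N/2,N]$, set
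\[
F_a(m):=e_a(m)-m\Phi+E_{a_N^*}(N-m),\qquad F_a:=\min_{N/2<m\leq N}F_a(m).
\]
These numbers are finite by \eqref{coercive} and \eqref{half}.

\medskip
\noindent\textbf{Proof of Theorems \ref{th1} and \ref{th2}.}
\emph{Step 1. The upper bound.} Fix $m\in(N/2,N]$ and $\delta>0$, and choose $k$ with $Z_k=1$ and $\Phi_k=\Phi$. Since $C_0^\infty(\R^3\setminus\{y_k\})$ is dense in $H^1$, there is a projection $\sigma$ of rank $N-m$ with range in that space and
\[
\cE_{a_N^*}(\sigma)\leq E_{a_N^*}(N-m)+\delta .
\]
Take a projection that attains $e_a(m)$ up to $\delta$, and let $\gamma'$ be its translate by $y_k$. For small $\eps=a_N^*-a$, the densities of $\gamma'$ and $\sigma$ have disjoint supports. Then $\gamma'+\sigma$ is a projection of rank $N$, and \eqref{Vlocal} gives
\[
E_a(N)\leq\cE_a(\gamma')+\cE_a(\sigma)\leq F_a(m)+2\delta+C\sqrt\eps+\eps P(\sigma).
\]
Since $\delta$ and $m$ are arbitrary,
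\begin{equation}\label{upper}
\limsup_{a\nearrow a_N^*}\big(E_a(N)-F_a\big)\leq0 .
\end{equation}

\emph{Step 2. The energy and the concentration point.} Along the subsequence of Lemma \ref{lem:core}, Lemmas \ref{lem:in} and \ref{lem:out} give
\begin{equation}\label{three}
\begin{split}
E_{a_n}(N)-F_{a_n}\geq{}&\big[F_{a_n}(R)-F_{a_n}\big]+R\big[\Phi-\Phi_{k_*}\big]\\
&+\big[\cE_{a_N^*}(\gout)-E_{a_N^*}(N-R)\big]+o(1).
\end{split}
\end{equation}
All three brackets are nonnegative; for the second one we use $Z_{k_*}=1$. By \eqref{upper}, each of them tends to zero, and so does the left side. In particular $\Phi_{k_*}=\Phi$, which proves part 3 of Theorem \ref{th1}.

Every sequence $a_n\nearrow a_N^*$ has such a subsequence. Hence \eqref{expansion} and the limit of $(a_N^*-a)E_a(N)$ hold as $a\nearrow a_N^*$. If $N=1$ or $a^*_{N-1}>a_N^*$, then $R=N$ for every such subsequence, so $E_a(N)=e_a(N)-N\Phi+o(1)$. For a single nucleus this reads $E_a^0(N)=e_a(N)+o(1)$, and \eqref{full} follows. This proves Theorem \ref{th2}.

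\emph{Step 3. The outer orbitals.} Let $R<N$. By Step 2, $\gout$ is a minimizing sequence for $E_{a_N^*}(N-R)$. Since $a_N^*<a^*_{N-R}$, Lemma \ref{lem:exist} gives a further subsequence along which $u_i^n\to v_i$ in $H^1$ for $i>R$, and $\sigma:=\sum_{i>R}|v_i\rangle\langle v_i|$ is a minimizer.

Let $H:=-\Delta+V-\frac53a_N^*\rho_\sigma^{2/3}$. We have $0\leq\rho_{\gamma_n}^{2/3}-\rho_{\gout}^{2/3}\leq\rho_{\gin}^{2/3}$ and $I_n\to0$. Testing \eqref{EL} with $u_j^n$ therefore gives
\[
\mu_i^n\delta_{ij}\to(Hv_i,v_j),\qquad i,j>R .
\]
By Lemma \ref{lem:exist}, the range of $\sigma$ is spanned by eigenfunctions for the lowest $N-R$ eigenvalues of $H$, all of which are negative. We have just shown that $H$ is diagonal in the basis $v_{R+1},\dots,v_N$ of this range, with nondecreasing entries $\nu_i=\lim_n\mu_i^n$. This proves part 2 of Theorem \ref{th1}. Part 1 is Lemma \ref{lem:core}.\qed

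\section{$q\leq N\leq(1+\theta_0)q$: Partial Collapse}

This section proves Theorem \ref{th3}. We use the following classical facts \cite{GNN,Kwong,W}. The function $Q$ is unique, smooth and strictly decreasing in $|x|$, and it satisfies $\int Q^{10/3}dx=\frac52\|Q\|_2^2$. The nonnegative functions of norm one that give equality in the Gagliardo--Nirenberg inequality \eqref{GN} are exactly the translates of $Q_\lambda$, $\lambda>0$.

For $0\leq W\in L^{3/2}(\R^3)$, the form $\int W\phi^2dx$ defines a compact operator on the scalar space $\dot H^1(\R^3,\R)$ with norm $\|\nabla\phi\|_2$. Let $\beta_2(W)$ be its second largest eigenvalue, counted with multiplicity. By Sobolev's inequality, $\beta_2$ is continuous in the $L^{3/2}$ norm. It is invariant under translations and under $W\mapsto\lambda^2W(\lambda\,\cdot)$. By the min-max principle, $\beta_2(W)<1$ implies that the scalar operator $-\Delta-W$ has at most one negative eigenvalue.

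The next lemma is a gap property for the linearized operator $-\Delta+1-Q^{4/3}$. Properties of this kind were studied numerically in \cite{DS} and proved for the cubic equation in \cite{CHS,LY}. For our exponent there is a short proof. Its first step follows the method of \cite{GMGT}.

\begin{lem}\label{lem:gap}
We have $\beta_2(Q^{4/3})<1$.
\end{lem}

\noindent\textbf{Proof.}
Let $\mathcal X$ be the span of the eigenfunctions with eigenvalue at least $1$. It is spanned by products of radial functions and spherical harmonics, and
\begin{equation}\label{X}
\int|\nabla\phi|^2dx\leq\int Q^{4/3}\phi^2dx\quad\text{for all }\phi\in\mathcal X .
\end{equation}
We must show that $\dim\mathcal X\leq1$.

\emph{Step 1. All elements of $\mathcal X$ are radial.} Let $\phi=r^{-1/2}\psi(\log r)Y(\omega)\neq0$, where $Y$ is a normalized spherical harmonic of degree $\ell\geq1$. Put $A:=\int_\R\psi^2dt$ and $B:=\int_\R(\psi')^2dt$. By the arithmetic-geometric mean inequality,
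\[
\int|\nabla\phi|^2dx=B+\big(\ell+\tfrac12\big)^2A\geq B+\tfrac98A+\tfrac98A\geq3\big(\tfrac98\big)^{2/3}(A^2B)^{1/3}.
\]
Since $\|\psi\|_\infty^4\leq AB$, we have $\int_\R\psi^6dt\leq A^2B$. H\"older's inequality then gives
\[
\int Q^{4/3}\phi^2dx=\int_\R e^{2t}Q(e^t)^{4/3}\psi(t)^2dt\leq\Big(\frac{\|Q\|_2^2}{4\pi}\Big)^{2/3}(A^2B)^{1/3}.
\]
Taking $f=e^{-|x|^2/2}$ in \eqref{GN} shows that $\|Q\|_2^{4/3}=\frac53b\leq\frac{3\pi}2(\frac53)^{5/2}<17$. Therefore
\[
\Big(\frac{\|Q\|_2^2}{4\pi}\Big)^{2/3}<\frac{17}{5.4}<3.2<3\big(\tfrac98\big)^{2/3},
\]
and $\phi$ violates \eqref{X}.

\emph{Step 2. The radial sector.} Since $\int Q^{10/3}dx>\int Q^2dx$, we have $Q(0)>1$. So $g:=Q-1$ vanishes on exactly one sphere $\{|x|=r_0\}$. Away from this sphere,
\[
\frac{-\Delta g}{g}=\frac{Q^{7/3}-Q}{Q-1}=Q^{4/3}+p,\qquad p:=Q\,\frac{Q^{1/3}-1}{Q-1}>0 .
\]
For $\phi\in C_0^\infty(\{|x|\neq r_0\})$, integration by parts gives
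\[
\int|\nabla\phi|^2dx-\int\big(Q^{4/3}+p\big)\phi^2dx=\int g^2\big|\nabla(\phi/g)\big|^2dx\geq0 .
\]
By density and Fatou's lemma, $\int|\nabla\phi|^2dx\geq\int(Q^{4/3}+p)\phi^2dx$ for every $\phi\in\dot H^1$ with zero trace on the sphere. If $\dim\mathcal X\geq2$, then by Step 1 some nonzero $\phi\in\mathcal X$ vanishes on the sphere. Since $p>0$, this contradicts \eqref{X}.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th3}.}
Let $q\leq N\leq(1+\theta)q$. The trial state $|Q_1\rangle\langle Q_1|\otimes1_{\C^q}$ gives $a_N^*\leq a_q^*\leq bq^{-2/3}$. Take $\gamma\in\cM_N$ of rank $R$, and put $f:=(\rho_\gamma/R)^{1/2}$ and $\alpha:=a_N^*R^{2/3}$. Then $\|f\|_2=1$ and $W_\gamma=\frac53\alpha f^{4/3}$. From \eqref{GN} and $T(\gamma)=a_N^*P(\gamma)$, we get
\begin{equation}\label{almost}
b\leq\frac{\|\nabla f\|_2^2}{\int f^{10/3}dx}\leq\alpha\leq(1+\theta)^{2/3}b .
\end{equation}

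We claim that there is $\theta_0\in(0,1)$, independent of $q$, $N$ and $\gamma$, such that $\beta_2(W_\gamma)<1$ whenever $\theta\leq\theta_0$. Otherwise, \eqref{almost} provides numbers $\alpha_n\to b$ and a nonnegative normalized optimizing sequence $f_n$ for the Gagliardo--Nirenberg inequality with $\beta_2(\frac53\alpha_nf_n^{4/3})\geq1$.

Apply the proof of Lemma \ref{lem:opt}(1), with $N=q=1$, to this sequence. After translations and dilations, a subsequence converges weakly in $H^1$ to a nonnegative optimizer of norm one, which we may take to be $Q_1$. The convergence is then strong in $L^2$. Consequently
\[
\tfrac53\alpha_nf_n^{4/3}\to\tfrac53bQ_1^{4/3}=Q^{4/3}\quad\text{in }L^{3/2},
\]
which contradicts Lemma \ref{lem:gap}. The claim is proved.

Now let $q\leq N\leq(1+\theta_0)q$ and $\gamma\in\cM_N$. By the claim and Lemma \ref{lem:opt}, the scalar operator $-\Delta-W_\gamma$ has exactly one negative eigenvalue. Thus $H_\gamma$ has exactly $q$ negative eigenvalues, and Lemma \ref{lem:lin} gives $R=q$ and $\gamma=|f\rangle\langle f|\otimes1_{\C^q}$. Since $\alpha=a_N^*q^{2/3}\leq b$, we deduce from \eqref{almost} that $a_N^*=a_q^*=bq^{-2/3}$ and that $f=Q_\lambda(\cdot-z)$ for some $\lambda>0$ and $z\in\R^3$.

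Finally, let $\gamma$ be the limit in Theorem \ref{th1}. By \eqref{select}, it maximizes $U^2/P$ on the translation invariant set $\cM_N$. By Newton's theorem, $\int|x|^{-1}Q_\lambda^2(x-z)dx$ is strictly decreasing in $|z|$, so $z=0$. Then
\[
U(\gamma)=\frac{q\lambda}{\|Q\|_2^2}\int\frac{Q^2}{|x|}dx,\qquad P(\gamma)=\frac{5q^{5/3}\lambda^2}{2\|Q\|_2^{4/3}},
\]
and the identity $U(\gamma)=2P(\gamma)$ gives the value of $\lambda$ in \eqref{explicit}.\qed

\end{document}
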